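\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\BZ}{\mathbb Z}\newcommand{\BC}{\mathbb C}
\newcommand{\BK}{\mathbb K}\newcommand{\BA}{\mathbb A}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}\newcommand{\fa}{\mathfrak a}
\newcommand{\fR}{\mathfrak R}\newcommand{\fL}{\mathfrak L}
\newcommand{\osp}{\mathfrak{osp}}\newcommand{\gosp}{\mathfrak{gosp}}
\newcommand{\hg}{\widehat{\fg}}\newcommand{\hn}{\widehat{\fn}}
\newcommand{\hQ}{\widehat Q}
\newcommand{\CX}{\mathcal X}\newcommand{\CP}{\mathcal P}
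\newcommand{\CL}{\mathcal L}\newcommand{\CN}{\mathcal N}
\newcommand{\se}{\mathsf e}\newcommand{\ssf}{\mathsf f}
\newcommand{\sh}{\mathsf h}\newcommand{\sR}{\mathsf R}
\newcommand{\sk}{\mathsf k}
\newcommand{\UD}{U^{\mathrm{Dr}}}\newcommand{\UE}{U^{\mathrm{ext}}}
\newcommand{\qb}[1]{[\![#1]\!]}
\newcommand{\iso}{\xrightarrow{\sim}}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\HC}{HC}

\title{Three Realizations of Quantum Affine Supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every parity sequence, we identify the RLL superalgebra of the trigonometric orthosymplectic
$R$-matrix, at arbitrary central charge, with an explicit extension of the Drinfeld--Jimbo quantum
affine supergroup. The isomorphism respects the Hopf structures and yields a PBW basis. We also
establish the new Drinfeld realization for all Dynkin diagrams of all basic classical Lie
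superalgebras other than $A(n,n)$, including the exceptional ones.
\end{abstract}

\section{Introduction}

\subsection{Summary}

The quantum affine algebra of a classical simple Lie algebra has three standard presentations. The
Drinfeld--Jimbo presentation has finitely many generators, the RLL presentation \cite{rs} is built
from a solution of the Yang--Baxter equation with spectral parameter, and the new Drinfeld
presentation \cite{d} quantizes the loop algebra mode by mode. Their equivalence is the subject of
\cite{b,da2,df,jlm1,jlm2}.

For Lie superalgebras, each presentation depends on a Dynkin diagram, and higher-order Serre
relations appear. In finite type, Hong and Tsymbaliuk \cite{ht2} proved that the RLL and
Drinfeld--Jimbo realizations of the extended orthosymplectic quantum supergroup agree for all
parity sequences. Less is known in affine type. Isomorphism theorems are available in type $A$
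\cite{y,lyz,xlz}, for $\osp(1|2n)$ \cite{xz}, and for $\osp(2m+1|2n)$ with the standard parity
sequence \cite{wlz1,wlz2}. For general orthosymplectic parity sequences, the $R$-matrix was computed
in \cite{ht1}, and a rank reduction for its RLL superalgebra was proved in \cite{ht3}. Bezerra,
Futorny and Kashuba \cite{bfk} constructed a surjection from a current superalgebra onto the
Drinfeld--Jimbo superalgebra and conjectured that it is injective. A shuffle realization of the
current superalgebra was found in \cite{nt}. Among exceptional types, a surjection is known for
$D(2,1;x)$ \cite{hsty}, and a conjectural current presentation is stated in \cite{dm}.

In this paper we prove two isomorphism theorems. The first one, Theorem~\ref{thm:RLL}, lifts the
orthosymplectic theorem of \cite{ht2} to affine type. For every parity sequence and every
normalization of the $R$-matrix, it gives an isomorphism of Hopf superalgebras
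\[
 U(R)^{\mathrm{cop}}\iso \UE ,
\]
where $\UE$ is the Drinfeld--Jimbo superalgebra of $\widehat{\osp}(V)$, extended by Cartan elements
and one Heisenberg algebra. The second one, Theorem~\ref{thm:Dr}, gives an isomorphism
\[
 U^{\mathrm{Dr}}_q(\hg)\iso U_q^{\mathrm{DJ}}(\hg)
\]
for every Dynkin diagram of every basic classical $\fg\not\simeq A(n,n)$. In orthosymplectic types
this is the equivalence predicted in \cite{bfk}; see Section~\ref{ssec:other} for the precise
relation to their conjecture. The only Serre relations we impose on the currents are those of finite
type on the zero modes, together with one cubic relation of each sign at an odd non-isotropic node.

Neither proof uses a braid group action, a rank reduction, or the explicit form of a higher-order
Serre relation. In the first theorem, the morphism comes from the universal $R$-matrix, as in
\cite{rs,df,ht2}. We bound the size of $U(R)$ by letting $q\to1$ in the RLL relations, an idea used
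for Yangians in \cite{w} and for finite-type quantum groups in \cite{grw}. In the second theorem, we
start from the triangular shape of the coproduct of loop generators, which is known in the non-super
case \cite{b,da1}, and take it as their \emph{definition}. The classical limit shows that the spaces
so defined are small, and this forces the relations. Proving injectivity by specialization at $q=1$
follows the strategy of \cite{da2}.

As in \cite{ht2}, the parameter $q$ is an indeterminate. We do not treat numerical values of $q$ or
twisted affine types.

\subsection{Outline}

\begin{itemize}\itemsep=0pt
\item In Section~\ref{sec:DJ}, we introduce the Drinfeld--Jimbo superalgebra and its classical limit.
\item In Section~\ref{sec:RLL}, we define the orthosymplectic superalgebra $U(R)$ and prove
Theorem~\ref{thm:RLL}.
\item In Section~\ref{sec:Dr}, which is independent of Section~\ref{sec:RLL}, we construct the loop
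generators and prove Theorem~\ref{thm:Dr}.
\item In Appendix~\ref{app}, we prove the flatness statement on which both theorems rely.
\end{itemize}

\section{Affine Lie superalgebras and quantum affine supergroups}\label{sec:DJ}

\subsection{Affine Lie superalgebras}

Let $\fg$ be a finite-dimensional simple Lie algebra, or a simple Lie superalgebra among
$\mathfrak{sl}(m|n)$ with $m\ne n$, $\osp(m|n)$, $D(2,1;x)$, $F(4)$, $G(3)$. Fix any system of simple
roots $\{\alpha_i\}_{i\in I}$, with root lattice $Q$, highest root $\theta$ and triangular
decomposition $\fg=\fn^-\oplus\fh\oplus\fn^+$. Put $\ell=|I|$ and $a_{ij}=(\alpha_i,\alpha_j)$ for a
non-degenerate invariant form. The matrix $(a_{ij})_{i,j\in I}$ is invertible, and the root spaces
are one-dimensional. We write $|i|$ for the parity of $\alpha_i$. An odd node $i$ is \emph{isotropic}
if $a_{ii}=0$, and \emph{black} otherwise. Then $2\alpha_i$ is a root only for black $i$, and
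$3\alpha_i$ is never a root.

Let $\hg=\fg[t^{\pm1}]\oplus\BC c$ and $\hn=\fn^+\oplus t\fg[t]$. Put $\widehat I=I\sqcup\{0\}$,
$\alpha_0=\delta-\theta$, $\hQ=Q\oplus\BZ\delta$ and $\hQ^+=\sum_{i\in\widehat I}\BZ_{\ge0}\alpha_i$,
with $\delta$ in the kernel of the form. The Chevalley generators $\se_i,\ssf_i$ of $\hg$ are
normalized by $\alpha_j(\sh_i)=a_{ij}$, where $\sh_i=[\se_i,\ssf_i]$. Every nonzero $\hQ$-graded ideal
of $\hg$ meets $\fh\oplus\BC c$.

An element of degree $\gamma+k\delta$, where $\gamma=\sum_{i\in I}n_i\alpha_i$, has \emph{weight}
$\gamma$, \emph{loop degree} $k$ and \emph{height} $\sum_{i\in I}n_i$. In particular, $\delta$ has
height zero. Tensor products and commutators follow the Koszul sign rule, and
\[
 \qb{x,y}=xy-(-1)^{|x||y|}q^{(\deg x,\deg y)}yx .
\]

\subsection{Drinfeld--Jimbo-type quantum affine supergroups}

We scale the form so that $a_{ij}\in\BZ$ and work over $\BK=\BC(q)$. For $D(2,1;x)$ with irrational
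$x$, we take instead the subfield $\BK\subset\BC((\log q))$ generated over $\BC$ by $q$ and all
$q^{a_{ij}}$. Put $\hbar=q-q^{-1}$ and $[a]=(q^a-q^{-a})/\hbar$. Let $\Gamma\supseteq\hQ$ be a lattice
to which the form is extended, with $\delta$ still in the kernel. Outside Section~\ref{sec:RLL} we
take $\Gamma=Q\oplus\frac12\BZ\delta$.

Consider the $\hQ$-graded Hopf superalgebra generated by $e_i,f_i$ ($i\in\widehat I$), of degrees
$\pm\alpha_i$, and by the group algebra $U^0=\bigoplus_{\lambda\in\Gamma}\BK K^\lambda$, subject to
\begin{gather*}
 K^\lambda yK^{-\lambda}=q^{(\lambda,\deg y)}y,\qquad [e_i,f_j]=\delta_{ij}(K_i-K_i^{-1})/\hbar,\\
 \Delta(e_i)=K_i\otimes e_i+e_i\otimes1,\qquad \Delta(f_i)=1\otimes f_i+f_i\otimes K_i^{-1},\qquad
 \Delta(K^\lambda)=K^\lambda\otimes K^\lambda .
\end{gather*}
Here $K_i=K^{\alpha_i}$, and we write $C=K^\delta$. The Borel subalgebras carry the skew-pairing
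with $(f_i,e_j)=-(-1)^{|i|}\delta_{ij}/\hbar$ and $(K^\lambda,K^\mu)=q^{-(\lambda,\mu)}$, as in \cite{ht2}.

\begin{Definition}
The superalgebra $U=U_q^{\mathrm{DJ}}(\hg)$ is the quotient by the radicals of the pairing between the
subalgebra generated by the $f_i$ and the subalgebra generated by the $e_i$.
\end{Definition}

Generators of these radicals are the Serre relations, listed by Yamane \cite{y0,y}. Let $U^>$ and
$U^<$ be generated by the $e_i$ and by the $f_i$, respectively, and let $U^>_{\mathrm{fin}}$ be
generated by $\{e_i\}_{i\in I}$. We use the following standard facts, see \cite{y} and cf.\
\cite[Chapter~6]{jan}.
\begin{itemize}\itemsep=0pt
\item[(U1)] Multiplication gives $U^<\otimes U^0\otimes U^>\iso U$.
\item[(U2)] The assignment $e_i\mapsto f_i$, $f_i\mapsto(-1)^{|i|}e_i$, $K^\lambda\mapsto K^{-\lambda}$
defines an automorphism $\omega$ with $\Delta\omega=(\omega\otimes\omega)\Delta^{\mathrm{op}}$ and
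$\omega^2(x)=(-1)^{|x|}x$.
\item[(U3)] For homogeneous $x\in U^>$, the component of $\Delta(x)$ in $U\otimes U_{\alpha_i}$ has the
form $\partial_i(x)\otimes e_i$ with $\partial_i(x)\in U^>K_i$. One has
\[
 \partial_i(xy)=x\,\partial_i(y)+(-1)^{|i||y|}\partial_i(x)y,\qquad
 \hbar[x,f_i]-\partial_i(x)\in U^>K_i^{-1}.
\]
The last difference vanishes if $\Delta(x)$ has no component in $U_{\alpha_i}\otimes U$.
\item[(U4)] An element of $U^>$ of nonzero degree which is killed by all $\partial_i$ is zero.
\end{itemize}

\subsection{Classical limit}

The ring $\BA=\BK\cap\BC[[\log q]]$ is a discrete valuation ring with uniformizer $\hbar$ and residue
field $\BC$. Let $U_\BA$ be the $\BA$-subalgebra of $U$ generated by all $e_i$, $f_i$, $K^\lambda$ and
$(K^\lambda-1)/\hbar$. It is a Hopf subalgebra, and $U_\BA=U_\BA^<\otimes U^0_\BA\otimes U_\BA^>$.

\begin{Proposition}\label{prop:flat}
There is a Hopf isomorphism $U_\BA/\hbar U_\BA\simeq U(\hg)$ with $e_i\mapsto\se_i$ and
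$f_i\mapsto\ssf_i$. In particular, $\dim U^>_\beta=\dim U^<_{-\beta}=\dim U(\hn)_\beta$.
\end{Proposition}

This statement goes back to \cite{y}. A proof for all diagrams is given in Appendix~\ref{app}.

We write $\bar x\in U(\hg)$ for the \emph{limit} of $x\in U_\BA$. For a subspace $E\subset U$, let
$\bar E$ be the image of $E\cap U_\BA$. Then
\begin{equation}\label{eq:dim}
 \dim_\BC\bar E=\dim_\BK E\qquad\text{whenever either side is finite.}
\end{equation}
Indeed, the graded components of $U_\BA^>$ and $U_\BA^<$ are free of finite rank. Moreover, $U^0_\BA$
is obtained by inverting the $K^\lambda$ in the polynomial ring on the elements $(K^\lambda-1)/\hbar$,
where $\lambda$ runs over a basis of $\Gamma$. So if $E$ is finite-dimensional, then $E\cap U_\BA$ is
a saturated free submodule of rank $\dim E$. The general case follows by passing to
finite-dimensional subspaces.

\section{RLL-realization of extended orthosymplectic quantum affine supergroups}\label{sec:RLL}

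\subsection{The universal $R$-matrix}

Let $V$ have dimension $(m,n)$, with $n$ even and $N=m+n\ge3$, and let $\fg=\osp(V)$. We exclude the
non-simple Lie algebra $\mathfrak{so}_4$. Put $a'=N+1-a$ and $s=\lfloor N/2\rfloor$. Choose a
homogeneous basis $v_1,\dots,v_N$ with arbitrary parities $\bar a=\overline{a'}$. The invariant form has
matrix $\sum_a\vartheta_aE_{a'a}$, where $\vartheta_a=1$ for even $v_a$ and
$\vartheta_a=-\vartheta_{a'}=\pm1$ for odd $v_a$. The subalgebra $\fn^+$ is strictly upper triangular,
and $\rho$ denotes its Weyl vector. The weights $\varepsilon_a=-\varepsilon_{a'}$ of $V$ satisfy
$(\varepsilon_a,\varepsilon_b)=(-1)^{\bar a}(\delta_{ab}-\delta_{ab'})$. Put $\gosp(V)=\fg\oplus\BC\Id$.

Let $\Lambda$ be the lattice generated by $\tilde\varepsilon_1,\dots,\tilde\varepsilon_N$, subject to
$\tilde\varepsilon_a+\tilde\varepsilon_{a'}$ being independent of $a$, with the form
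$(\tilde\varepsilon_a,\tilde\varepsilon_b)=(\varepsilon_a,\varepsilon_b)+1$. It has the basis
$\tilde\varepsilon_1,\dots,\tilde\varepsilon_{s+1}$ and contains $Q$ via
$\varepsilon_a-\varepsilon_b=\tilde\varepsilon_a-\tilde\varepsilon_b$. In this section
$\Gamma=\Lambda\oplus\BZ\delta$.

Let $\Theta\in\prod_\beta U^>_\beta\otimes U^<_{-\beta}$ be the canonical element of the pairing. Pass
to the $\log q$-adic version of $U$, with the loop degree operator $d$ adjoined, and let $\Omega_0$ be
the canonical tensor of the form on $\BC\otimes\Lambda$. The universal $R$-matrix
$\fR=\Theta\,q^{-\Omega_0-c\otimes d-d\otimes c}$ is the canonical element of a Drinfeld double, so
that (see \cite[Appendix~A]{ht2})
\begin{equation}\label{eq:univ}
 \fR_{12}\fR_{13}\fR_{23}=\fR_{23}\fR_{13}\fR_{12},\quad
 (\Delta\otimes\Id)\fR=\fR_{13}\fR_{23},\quad(\Id\otimes\Delta)\fR=\fR_{13}\fR_{12}.
\end{equation}

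Put $\xi=q^{2-m+n}$ and
\begin{gather}
 \mathsf P_{ab}=(-1)^{\bar b}E_{ab}\otimes E_{ba},\qquad
 \mathsf Q_{ab}=(-1)^{\bar a\bar b}\vartheta_a\vartheta_b\,
 q^{(\rho,\varepsilon_a-\varepsilon_b)+\frac12(\varepsilon_b,\varepsilon_b)-\frac12(\varepsilon_a,\varepsilon_a)}
 E_{ab}\otimes E_{a'b'},\nonumber\\
 \sR(z)=\sum_{a,b}q^{(\varepsilon_a,\varepsilon_b)}E_{aa}\otimes E_{bb}
 +\hbar\sum_{a>b}(\mathsf P_{ab}-\mathsf Q_{ab})
 +\hbar\sum_{a,b}\Bigl(\frac{\mathsf P_{ab}}{z-1}-\frac{\xi\,\mathsf Q_{ab}}{z-\xi}\Bigr),\label{eq:R}
\end{gather}
expanded as a power series in $z$. We quote the following result from \cite[Section~6]{ht1}. The
present conventions, and the value of the scalar factor, are in \cite[Section~2.2 and Appendix~A]{ht3}.

\begin{Theorem}[Hong--Tsymbaliuk]\label{thm:HT}
There is a representation $\varrho$ of $U$ on $\BK\otimes V$, with
$\varrho(K^\lambda)v_a=q^{(\lambda,\tilde\varepsilon_a)}v_a$, which has the following property. If
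$\varrho_u(x)=u^k\varrho(x)$ for $x$ of loop degree $k$, and $\varrho_u(d)=u\partial_u$, then
$(\varrho_u\otimes\varrho_v)\fR=f(u/v)\sR(u/v)$ for some $f\in\BK[[z]]^\times$.
\end{Theorem}

The cited papers use a smaller Cartan subalgebra, which only changes $f$ by a constant.

\subsection{The superalgebra $U(R)$}

Let $R(z)$ be any multiple of $\sR(z)$ by an invertible scalar power series, and define $g_r\in\BK$ by
\[
 R(z)=g_0\exp\Bigl(\sum_{r>0}g_rz^r\Bigr)f(z)\sR(z).
\]

\begin{Definition}[cf.\ \cite{rs,ht3}]
The superalgebra $U(R)$ is generated by an invertible even central element $C$ and by the
coefficients, of parity $\bar a+\bar b$, of the matrices
$L^\pm(u)=\sum_{a,b}\sum_{k\ge0}l^\pm_{ab}[\mp k]u^{\pm k}\otimes E_{ab}$. The relations are
\begin{gather}
 l^+_{ba}[0]=l^-_{ab}[0]=0\quad(a<b),\qquad l^\pm_{aa}[0]\,l^\mp_{aa}[0]=1,\label{eq:RLL0}\\
 R(u/v)L_1^\pm(u)L_2^\pm(v)=L_2^\pm(v)L_1^\pm(u)R(u/v),\label{eq:RLL1}\\
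 R(Cu/v)L_1^+(u)L_2^-(v)=L_2^-(v)L_1^+(u)R(C^{-1}u/v).\label{eq:RLL2}
\end{gather}
We grade $U(R)$ by $\deg l^\pm_{ab}[k]=\varepsilon_b-\varepsilon_a+k\delta$.
\end{Definition}

\begin{Definition}
The Hopf superalgebra $\UE$ is obtained from $U$ by adjoining even elements $p_{\pm r}$ ($r>0$) of
degrees $\pm r\delta$. They commute with $U$ and with each other, except that
$[p_r,p_{-r}]=g_r(C^r-C^{-r})$. Their coproducts are
\[
 \Delta(p_r)=C^r\otimes p_r+p_r\otimes1,\qquad \Delta(p_{-r})=1\otimes p_{-r}+p_{-r}\otimes C^{-r}.
\]
\end{Definition}

For $R=f\sR$, the superalgebra $\UE$ is the tensor product of $U$ and a polynomial ring.

\subsection{Homomorphism theorem: RLL case}

Put $\mathsf K=\sum_aK^{\tilde\varepsilon_a}\otimes E_{aa}$ and
\[
 \CL^+(u)=(\Id\otimes\varrho_u)(\Theta_{21})\,\mathsf K^{-1},\qquad
 \CL^-(u)=\mathsf K\,(\Id\otimes\varrho_u)(\Theta^{-1}).
\]
Subscripts in parentheses refer to copies of the coefficient superalgebra. The matrix entries indexed by
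\[
 \mathcal I=\{(a,b)\mid a+b\le N\}\cup\{(a,a')\mid v_a\text{ odd}\}\cup\{(s+1,s+1)\}
\]
are coordinates on $\gosp(V)$. Call $l^\pm_{ab}[\mp k]$ \emph{basic} if $(a,b)\in\mathcal I$ and either
$k>0$, or $k=0$ and $\pm(b-a)>0$.

\begin{Theorem}\label{thm:RLL}\quad
\begin{itemize}\itemsep=0pt
\item[$(a)$] There is an isomorphism of $\hQ$-graded superalgebras $\phi\colon U(R)\iso\UE$ with
\[
 C\mapsto C,\qquad L^\pm(u)\mapsto\CL^\pm(u)\exp\Bigl(\sum_{r>0}p_{\mp r}u^{\pm r}\Bigr).
\]
\item[$(b)$] The formulas $\Delta(C)=C\otimes C$ and
\[
 \Delta L^+(u)=L^+_{(1)}(u)L^+_{(2)}(uC_{(1)}^{-1}),\qquad
 \Delta L^-(u)=L^-_{(1)}(uC_{(2)}^{-1})L^-_{(2)}(u)
\]
make $U(R)$ a Hopf superalgebra, and $\phi\colon U(R)^{\mathrm{cop}}\to\UE$ is a Hopf isomorphism.
\item[$(c)$] Order the basic generators arbitrarily. Then $U(R)$ has a basis consisting of the
products $w^+w^0w^-$. Here $w^\pm$ is an ordered monomial in the basic generators of $L^\pm$, with no odd
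generator repeated, and $w^0$ is a Laurent monomial in $C,l^+_{11}[0],\dots,l^+_{s+1,s+1}[0]$.
\end{itemize}
\end{Theorem}

\begin{proof}
\emph{Step 1: the morphism.} We have $(\Id\otimes\varrho_u)\fR_{21}=\CL^+(u)C^{-u\partial_u}$ and
$(\Id\otimes\varrho_u)\fR^{-1}=C^{u\partial_u}\CL^-(u)$. The Yang--Baxter equation implies
$\fR_{23}XY=YX\fR_{23}$ for each of the pairs
\[
 (X,Y)=(\fR_{21},\fR_{31}),\quad(\fR_{12}^{-1},\fR_{13}^{-1}),\quad(\fR_{21},\fR_{13}^{-1}).
\]
Apply $\Id\otimes\varrho_u\otimes\varrho_v$ and cancel the shift operators, using
$C^{u\partial_u}F(u)C^{-u\partial_u}=F(Cu)$. By Theorem~\ref{thm:HT}, the matrices $\CL^\pm$ satisfy
\eqref{eq:RLL1} and \eqref{eq:RLL2} with $f\sR$ in place of $R$. They satisfy \eqref{eq:RLL0} for weight
reasons. The exponentials $Z^\pm(u)=\exp\sum_r p_{\mp r}u^{\pm r}$ obey
\[
 Z^-(v)Z^+(u)=Z^+(u)Z^-(v)\exp\Bigl(\sum_{r>0}g_r(C^r-C^{-r})(u/v)^r\Bigr),
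\]
which accounts for replacing $f\sR$ by $R$ in \eqref{eq:RLL2}. Thus $\phi$ is well defined. In the same
way, the last two identities of \eqref{eq:univ} give
\[
 \Delta\CL^+(u)=\CL^+_{(2)}(u)\CL^+_{(1)}(uC_{(2)}^{-1}),\qquad
 \Delta\CL^-(u)=\CL^-_{(2)}(uC_{(1)}^{-1})\CL^-_{(1)}(u).
\]
The series $Z^\pm$ satisfy the same formulas. Hence (b) will follow from (a).

\emph{Step 2: separating the Cartan part.} In \eqref{eq:RLL1} we may replace $R$ by $\sR$. Put
\[
 k_a=l^+_{aa}[0],\qquad \sk=\sum_ak_a\otimes E_{aa},\qquad
 R_s=\sum_{a,b}q^{-(\varepsilon_a,\varepsilon_b)}E_{aa}\otimes E_{bb}.
\]
The matrix $\sR(0)-R_s$ is strictly upper triangular in the first leg and strictly lower triangular in
the second. In \eqref{eq:RLL1} for $L^+$, take the coefficient of $u^0$ and its diagonal part in the
first leg. For $L^-$, take the coefficient of $v^0$ and its diagonal part in the second leg. As $R_s$ is
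symmetric, we obtain
\begin{equation}\label{eq:k}
 \sk_1L_2^\pm(v)\sk_1^{-1}=R_s^{-1}L_2^\pm(v)R_s .
\end{equation}
In particular, the $k_a$ commute with each other, and conjugation by $k_a$ rescales each generator.

Define $\eta\colon\hQ\to\BZ$ by $\eta(\varepsilon_a-\varepsilon_b)=b-a$ and $\eta(\delta)=N$. Apart from
the $k_a^{\pm1}$, all generators of $L^\pm$ not killed by \eqref{eq:RLL0} satisfy $\mp\eta(\deg)>0$, and
only finitely many of them have a given value of $\eta$. So the degree zero part of \eqref{eq:RLL1}
reads $[\sR(z),\sk_1\sk_2]=0$. For $b\ne a,a'$, the coefficient of $E_{ab}\otimes E_{a'b'}$ in
\eqref{eq:R} is nonzero, whence $k_ak_{a'}=k_bk_{b'}$. Therefore $\phi$ maps the subalgebra $\CN^0$
generated by $C^{\pm1}$ and all $k_a^{\pm1}$ isomorphically onto $U^0$.

Write $L^+=G^+\sk$ and $L^-=\sk^{-1}G^-$, and let $\CN^\pm$ be generated by the coefficients of $G^\pm$.
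Relation \eqref{eq:RLL2} expresses each coefficient of $L_2^-L_1^+$ as a finite
$\BK[C^{\pm1}]$-linear combination of coefficients of $L_1^+L_2^-$. Together with \eqref{eq:k}, this gives
\begin{equation}\label{eq:span}
 U(R)=\CN^+\CN^0\CN^- .
\end{equation}
Cancelling $\sk_1\sk_2$ in \eqref{eq:RLL1}, we get relations whose structure constants are scalars:
\begin{equation}\label{eq:G}
 \sR\,G_1^+(R_s^{-1}G_2^+R_s)=G_2^+(R_s^{-1}G_1^+R_s)\,\sR,\qquad
 \sR\,(R_s^{-1}G_1^-R_s)G_2^-=(R_s^{-1}G_2^-R_s)G_1^-\,\sR .
\end{equation}
Here $\sR=\sR(u/v)$, $G_1^\pm=G_1^\pm(u)$ and $G_2^\pm=G_2^\pm(v)$.

\emph{Step 3: an upper bound.} Write $G^\pm=1+\hbar T^\pm$, and let $\CN^\pm_\BA$ be the
$\BA$-subalgebra generated by the coefficients of $T^\pm$. Its graded components are torsion-free and,
by the properties of $\eta$, finitely generated. Hence $\CN^\pm_\BA/\hbar\CN^\pm_\BA$ and $\CN^\pm$ have
the same graded dimension.

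Write $\sR(z)=1+\hbar\,\mathsf r(z)$ and $R_s=1+\hbar\,\mathsf r_s$. By \eqref{eq:R}, modulo $\hbar$,
\[
 \mathsf r(z)\equiv\mathsf r_0+\frac{\mathsf P-\mathsf Q}{z-1}.
\]
Here $\mathsf r_0$ is constant and $\mathsf P$ is the graded flip. The operator
$\mathsf Q=\sum_{a,b}\mathsf Q_{ab}|_{q=1}$ has rank one, and its image is spanned by the tensor
$\varpi\in V\otimes V$ dual to the invariant form. Dividing \eqref{eq:G} by $\hbar^2$ and reducing
modulo $\hbar$, we find
\begin{equation}\label{eq:T}
 [T_1^\pm(u),T_2^\pm(v)]=-[\mathsf r(u/v),T_1^\pm(u)+T_2^\pm(v)]\mp[\mathsf r_s,T_1^\pm(u)-T_2^\pm(v)] .
\end{equation}
Thus the coefficients of $T^\pm$ span a Lie superalgebra $\mathfrak t^\pm$, and
$\CN^\pm_\BA/\hbar\CN^\pm_\BA$ is a quotient of $U(\mathfrak t^\pm)$.

Multiply \eqref{eq:T} by $u-v$ and set $v=u$. This gives
$[\mathsf P-\mathsf Q,T_1^\pm(u)+T_2^\pm(u)]=0$. Now suppose that $x\in\mathfrak{gl}(V)$ and that
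$x_1+x_2$ commutes with $\mathsf P-\mathsf Q$. Then $x_1+x_2$ commutes with $\mathsf Q$, so it
preserves $\BC\varpi$, which means that $x\in\gosp(V)$. Hence, modulo $\hbar$, the matrices $T^\pm(u)$
take values in $\gosp(V)$, and their constant terms take values in $\fn^\pm$. So $\mathfrak t^\pm$ is
spanned by the coefficients in basic positions. By Nakayama's lemma, the ordered monomials in these
coefficients, with no odd one repeated, span $\CN^\pm$. The number of such monomials of degree
$\mp\beta$ is
\begin{equation}\label{eq:count}
 \dim U\bigl(\fn^+\oplus t\,\gosp(V)[t]\bigr)_\beta=\dim\bigl(U(\hn)\otimes\BC[p_1,p_2,\dots]\bigr)_\beta .
\end{equation}

\emph{Step 4: conclusion.} Clearly $\phi(\CN^+)\subseteq U^<\otimes\BK[p_{-1},p_{-2},\dots]$. For
$i\in\widehat I$ and $r>0$ we have $\alpha_i-r\delta\notin\hQ^+$. So the part of $\phi(G^+)$ with
coefficients of degree $-\alpha_i$ is a nonzero multiple of $f_i\otimes\varrho_u(e_i)$. Also
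$\varrho(e_i)\ne0$, because $\varrho([e_i,f_i])\ne0$. Hence $\phi(\CN^+)$ contains $U^<$. It then contains
the coefficients of $(\Id\otimes\varrho_u)(\Theta_{21})^{-1}\phi(G^+)=Z^+(u)$, and so all $p_{-r}$.

Thus $\phi$ maps $\CN^+$ onto $U^<\otimes\BK[p_{-1},p_{-2},\dots]$. In the same way it maps $\CN^-$ onto
$U^>\otimes\BK[p_1,p_2,\dots]$. By \eqref{eq:count} and Proposition~\ref{prop:flat}, both maps are
bijective, and the monomials of Step~3 are bases. Now \eqref{eq:span} and (U1) give (a). The basic
coefficients of $L^\pm$ and of $T^\pm$ differ by scalars and factors $k_a^{\pm1}$, so (c) follows as well.
\end{proof}

\begin{Remark}
The constant terms $\phi(L^\pm[0])$ are the matrices that define the finite-type isomorphism
$\phi^{\mathrm{DF}}$ of \cite[Section~5]{ht2}. Theorem~\ref{thm:RLL} therefore extends that isomorphism.
\end{Remark}

\section{New Drinfeld realization of quantum affine supergroups}\label{sec:Dr}

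\subsection{The superalgebra $\UD$}

We return to general $\fg$, with $\Gamma=Q\oplus\frac12\BZ\delta$. Unless stated otherwise, $i,j\in I$.
Define numbers $c_{ij}(r)$, $r\ne0$, and polynomials $p_{ij},p'_{ij}$ by the following table, where
$v=q^{a_{ij}}$:
\[
\begin{array}{l|c|c|c}
 & r\,c_{ij}(r) & p_{ij}(z,w) & p'_{ij}(z,w)\\ \hline
 a_{ij}=0 & 0 & 1 & 1\\
 i=j\text{ black} & [2ra_{ii}]-[ra_{ii}] & (z-v^2w)(z-v^{-1}w) & (v^2z-w)(v^{-1}z-w)\\
 \text{otherwise} & [ra_{ij}] & z-vw & vz-w
\end{array}
\]
For $\osp(1|2n)$, the modification at a black node appears in \cite{xz}. In all cases
$c_{ij}(r)\equiv a_{ij}$ modulo $\hbar$, and
\begin{equation}\label{eq:pp}
 p'_{ij}(1,y)/p_{ij}(1,y)=q^{a_{ij}}\exp\Bigl(\hbar\sum_{r>0}c_{ij}(r)y^r\Bigr).
\end{equation}

\begin{Definition}\label{def:Dr}
The superalgebra $\UD=U_q^{\mathrm{Dr}}(\hg)$ is generated by $U^0$, elements $x^\pm_{i,k}$ of degree
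$\pm\alpha_i+k\delta$ ($k\in\BZ$), and elements $h_{i,r}$ of degree $r\delta$ ($r\ne0$). Put
\begin{equation}\label{eq:psi}
 \sum_{k\in\BZ}\psi_{i,k}z^k=K_i\exp\Bigl(\hbar\sum_{r>0}h_{i,r}z^r\Bigr),\qquad
 \sum_{k\in\BZ}\varphi_{i,-k}z^k=K_i^{-1}\exp\Bigl(-\hbar\sum_{r>0}h_{i,-r}z^r\Bigr).
\end{equation}
The relations are $K^\lambda yK^{-\lambda}=q^{(\lambda,\deg y)}y$ and
\begin{gather}
 [h_{i,r},h_{j,r'}]=\delta_{r,-r'}c_{ij}(r)(C^r-C^{-r})/\hbar,\label{D1}\\
 [h_{i,r},x^\pm_{j,k}]=\pm c_{ij}(r)C^{\mp|r|/2}x^\pm_{j,k+r},\label{D2}\\
 [x^+_{i,k},x^-_{j,l}]=\delta_{ij}\bigl(C^{(k-l)/2}\psi_{i,k+l}-C^{(l-k)/2}\varphi_{i,k+l}\bigr)/\hbar,\label{D3}
\end{gather}
together with the following ones. These are imposed both for $x_{i,k}=x^+_{i,k}$ and for
$x_{i,k}=x^-_{i,-k}$, with $x_i(z)=\sum_kx_{i,k}z^{-k}$:
\begin{gather}
 p_{ij}(z,w)x_i(z)x_j(w)=(-1)^{|i||j|}p'_{ij}(z,w)x_j(w)x_i(z),\label{D4}\\
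 \text{the elements $x_{i,0}$ satisfy the Serre relations of $U^>_{\mathrm{fin}}$},\label{D5}\\
 \qb{\qb{x_{i,1},x_{i,0}},x_{i,0}}=0\qquad\text{if $i$ is black}.\label{D6}
\end{gather}
\end{Definition}

\begin{Theorem}\label{thm:Dr}
There is an isomorphism of $\hQ$-graded superalgebras $\pi\colon\UD\iso U$ which is the identity on
$U^0$ and sends $x^+_{i,0}\mapsto e_i$, $x^-_{i,0}\mapsto f_i$. The images of $x^+_{i,k}$, $x^-_{i,k}$,
$h_{i,r}$ lie in $U_\BA$ and have limits $\se_it^k$, $\ssf_it^k$, $\sh_it^r$.
\end{Theorem}

In Sections~\ref{ssec:sub}--\ref{ssec:rel} we construct these images in $U$ and denote them by the same
symbols. Bijectivity is proved in Section~\ref{ssec:hom}.

\subsection{Subspaces defined by the coproduct}\label{ssec:sub}

Write $U[{>}0]$, $U[{<}0]$, $U[{\ge}2]$ for the sums of the components of the indicated heights. For
$r,n\in\BZ$, put
\begin{gather*}
 \CX^+=\{x\mid\Delta(x)\in x\otimes1+U\otimes U[{>}0]\},\qquad
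 \CX^-=\{x\mid\Delta(x)\in1\otimes x+U[{<}0]\otimes U\},\\
 \CP_r^n=\{h\in U_{r\delta}\mid\Delta(h)\in h\otimes C^{-n/2}+C^{n/2}\otimes h+U[{<}0]\otimes U[{>}0]\},
 \qquad\CP_r=\CP_r^{|r|}.
\end{gather*}
The $\CX^\pm$ are graded subalgebras, with $e_i\in\CX^+$ and $f_i\in\CX^-$ for $i\in I$. Directly from
the definitions,
\[
 \omega(\CX^\pm)=\CX^\mp,\qquad\omega(\CP^n_r)=\CP^n_{-r},\qquad
 [\CP_r^n,\CP_{r'}^{n'}]\subseteq\CP_{r+r'}^{n+n'},
\]
and for $h\in\CP_r$ the derivation $D_h^\pm=C^{\pm|r|/2}\ad h$ preserves $\CX^\pm$.

\begin{Lemma}\label{lem:lim}\quad
\begin{itemize}\itemsep=0pt
\item[$(a)$] $\overline{\CX^\pm}\subseteq U(\fn^\pm[t^{\pm1}])$ and
$\overline{\CP_r^n}\subseteq\hg_{r\delta}$. In particular, $\dim\CP_r\le\ell$ for $r\ne0$.
\item[$(b)$] If $r\ne0$ and $\dim\CP_r=\ell$, then $\CP_r^n=0$ for $n\ne|r|$.
\item[$(c)$] $\CP_0^n=\BK(C^{n/2}-C^{-n/2})$ for $n\ne0$.
\end{itemize}
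\end{Lemma}

\begin{proof}
(a) Write $y\in\overline{\CX^+}$ as $\sum b_\nu u_\nu$, where the $u_\nu$ form a basis of
$U(\fn^+[t^{\pm1}])$ and $b_\nu\in U((\fn^-\oplus\fh)[t^{\pm1}]\oplus\BC c)$. The left ideal generated by
$\fn^+[t^{\pm1}]$ contains all elements of positive height. Reducing the second factor of $\Delta(y)$
modulo this ideal gives $\sum\Delta(b_\nu)(u_\nu\otimes1)=y\otimes1$. So $\Delta(b_\nu)=b_\nu\otimes1$,
and $b_\nu\in\BC$. For $\CX^-$, apply $\omega$. Elements of $\overline{\CP_r^n}$ are primitive, because
$U(\hg)$ is cocommutative.

(b), (c) For $h\in U_\BA$, the limit of $\hbar^{-1}(\Delta-\Delta^{\mathrm{op}})(h)$ depends only on
$\bar h$. If $h\in\CP_r^n$, then the part of this limit in which both factors have height zero equals
$\frac n2(c\otimes\bar h-\bar h\otimes c)$. So $\bar h$ determines $n$, unless $\bar h\in\BC c$. In (b),
every element of $\fh t^r$ has a lift in $\CP_r^{|r|}$, and hence $\overline{\CP_r^n}=0$. In (c), every
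element of $\fh\oplus\BC c$ has a lift in the cocommutative algebra $U^0_\BA$, and hence
$\overline{\CP_0^n}\subseteq\BC c$. We conclude by \eqref{eq:dim}.
\end{proof}

For $\gamma\in Q$, let
\[
 M_\gamma=\{x\in U^>_{\gamma+\delta}\mid\Delta(x)\in K^{\gamma+\delta}\otimes x+U\otimes U^>_{\mathrm{fin}}\},
 \qquad M=\bigoplus_\gamma M_\gamma .
\]

\begin{Lemma}\label{lem:M}
For $j\in I$, the maps $x\mapsto\qb{x,e_j}$ and $x\mapsto[x,f_j]K_j^{-1}$ preserve $M$. Moreover,
$\overline{M_\gamma}=\fg_\gamma t$, $M_\gamma\subset\CX^+$ if $\gamma$ has positive height, and
$M_0=C^{1/2}\CP_1$. In particular, $\dim\CP_{\pm1}=\ell$.
\end{Lemma}

\begin{proof}
Let $x\in M$ have degree $\beta$. The part of $\Delta\qb{x,e_j}$ whose second factor has loop degree
one is
\[
 K^{\beta}K_j\otimes\qb{x,e_j}\pm(K^\beta e_j-q^{(\beta,\alpha_j)}e_jK^\beta)\otimes x,
\]
and the second term vanishes. Next, $\hbar[x,f_j]=\partial_j(x)$ by (U3). Compare the terms with third
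factor $e_j$ in $(\Delta\otimes\Id)\Delta(x)=(\Id\otimes\Delta)\Delta(x)$. This shows that the second
factors of $\Delta(\partial_jx)-K^\beta\otimes\partial_jx$ have loop degree zero, so
$\partial_j(x)K_j^{-1}\in M$.

Write an element of $\bar M$ as $\sum u_\nu y_\nu$, with $u_\nu\in U(\fn^+)$ and $\{y_\nu\}$ a basis of
$\fg t$. The defining condition gives $\Delta(u_\nu)=1\otimes u_\nu$, so $\bar M\subseteq\fg t$.
Conversely, $e_0\in M$, and $\fg_{-\theta}$ generates $\fg$ under $\ad\fn^+$. So the limits of the iterated
brackets of $e_0$ with the $e_j$ span $\fg t$. The inclusions $M_\gamma\subset\CX^+$ and
$M_0\subseteq C^{1/2}\CP_1$ hold by definition. The latter is an equality since $\dim M_0=\ell$.
\end{proof}

\subsection{Loop generators}

Let $W_i^\pm$ be the weight $\pm\alpha_i$ part of $\CX^\pm$. Its graded components have dimension at
most one, by Lemma~\ref{lem:lim}\,(a). Applying the operators $D_h^\pm$, $h\in\CP_1\cup\CP_{-1}$,
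repeatedly to $e_i$ and $f_i$, and taking limits, we see that all these dimensions equal one.

Fix $b\in\CP_{-1}\cap U_\BA$ with $\bar b=\rho^\vee t^{-1}$, where $\alpha_i(\rho^\vee)=1$ for all
$i\in I$. Then $\pm D_b^\pm$ is invertible on $W_i^\pm\cap U_\BA$. Denote its inverse by $\sigma$, and put
\[
 x^+_{i,k}=\sigma^k(e_i),\qquad x^-_{i,k}=\sigma^k(f_i)\qquad(k\in\BZ).
\]
These elements have limits $\se_it^k$ and $\ssf_it^k$.

Let $h\in\CP_r$, $r\ne0$. We claim that \emph{if $[h,\CP_{-1}]$ or $[h,\CP_1]$ is central}, then there
are scalars $\chi_j^\pm(h)$ with
\begin{equation}\label{eq:shift}
 D_h^\pm=\pm\chi_j^\pm(h)\,\sigma^r\quad\text{on }W_j^\pm\qquad(j\in I).
\end{equation}
It suffices to show that $D_h^\pm$ commutes with $\sigma$. In the first case this holds because $[h,b]$
is central. By Lemma~\ref{lem:lim}\,(c), the first case covers all of $\CP_1$. So some element of $\CP_1$
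acts on $W_j^\pm$ as $\sigma$, and the second case follows.

If $\bar h=h't^r$, then $\chi_j^\pm(h)\equiv\alpha_j(h')$ modulo $\hbar$. Since $h$ commutes with
$[e_j,f_j]\in U^0$, equation \eqref{eq:shift} implies
\begin{equation}\label{eq:chi}
 \chi_j^+(h)\,C^{-|r|/2}[x^+_{j,r},f_j]=\chi_j^-(h)\,C^{|r|/2}[e_j,x^-_{j,r}].
\end{equation}
Both brackets have the nonzero limit $\sh_jt^r$. So $\chi_j^+(h)$ and $\chi_j^-(h)$ vanish simultaneously.

Let $a_i\in\CP_1\cap U_\BA$ be defined by $\chi^+_j(a_i)=\delta_{ij}$, and put
$\tilde a_i=C^{1/2}a_i\in M_0$. Then $x^+_{i,k+1}=[\tilde a_i,x^+_{i,k}]$, so $x^+_{i,k}\in U^>$ for
$k\ge0$. Put $\tilde\psi_{i,k}=\partial_i(x^+_{i,k})$ for $k\ge0$. By (U3),
\begin{equation}\label{eq:tpsi}
 \tilde\psi_{i,0}=K_i,\qquad\tilde\psi_{i,k}=\hbar[x^+_{i,k},f_i]\quad(k>0).
\end{equation}
Set $\psi_{i,k}=C^{-k/2}\tilde\psi_{i,k}$, and define $h_{i,r}$ for $r>0$ by taking the logarithm in the
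first formula of \eqref{eq:psi}. Then $h_{i,r}\in U_\BA$, and its limit is $\sh_it^r$.

\begin{Proposition}\label{prop:P}\quad
\begin{itemize}\itemsep=0pt
\item[$(a)$] For $r>0$, the elements $h_{i,r}$, $i\in I$, form a basis of $\CP_r$. For $k\ge0$ and
$j\ne i$, we have $\partial_j(x^+_{i,k})=0$.
\item[$(b)$] For all $r\ne0$, we have $\dim\CP_r=\ell$, and \eqref{eq:shift} holds for all $h\in\CP_r$.
\item[$(c)$] For $r,r'\ne0$, we have $[\CP_r,\CP_{r'}]\subseteq\delta_{r,-r'}\BK(C^r-C^{-r})$.
\end{itemize}
\end{Proposition}

\begin{proof}
Assume that $h_{i,r}\in\CP_r$ for all $i$ and $1\le r\le k$, where $k\ge0$. For such $r$ we have
$\dim\CP_r=\ell$, and $[\CP_r,\CP_{-1}]\subseteq\CP_{r-1}^{r+1}$ is central by Lemma~\ref{lem:lim}. So
\eqref{eq:shift} holds on $\CP_r$. For $1\le r,r'\le k$, the space
$[\CP_r,\CP_{r'}]\subseteq\CP_{r+r'}$ therefore commutes with all $e_j$, $j\in I$. No nonzero element of
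$\fh t^{r+r'}$ commutes with all $\se_j$. Hence $[\CP_r,\CP_{r'}]=0$.

Fix $i$ and write $x_n=x^+_{i,n}$, $\tilde\psi_n=\tilde\psi_{i,n}$. For $j\ne i$ we have
$[\tilde a_i,f_j]=0$ by \eqref{eq:chi}, so $\partial_j(\tilde a_i)=0$ by (U3). Thus, modulo
$U\otimes U[{\ge}2]$,
\[
 \Delta(\tilde a_i)\equiv\tilde a_i\otimes1+C\otimes\tilde a_i+\partial_i(\tilde a_i)\otimes e_i .
\]
We claim that, for $0\le n\le k+1$,
\begin{equation}\label{eq:Dx}
 \Delta(x_n)\equiv x_n\otimes1+\sum_{r=0}^nC^{n-r}\tilde\psi_r\otimes x_{n-r}\pmod{U\otimes U[{\ge}2]}.
\end{equation}
This holds for $n=0$. To pass from $n\le k$ to $n+1$, take the commutator with $\Delta(\tilde a_i)$.
Since $\tilde a_i$ commutes with $\tilde\psi_0,\dots,\tilde\psi_n$, we obtain $x_{n+1}\otimes1$, the
required terms with $r\le n$, and one further term in $U\otimes e_i$. The last term is
$\tilde\psi_{n+1}\otimes e_i$ by the definition of $\partial_i$.

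Now compare the terms with third factor $e_i$ in
$(\Delta\otimes\Id)\Delta(x_n)=(\Id\otimes\Delta)\Delta(x_n)$. This gives
\[
 \Delta(\tilde\psi_n)\equiv\sum_{r=0}^nC^{n-r}\tilde\psi_r\otimes\tilde\psi_{n-r}
 \pmod{U\otimes U[{>}0]},\qquad n\le k+1 .
\]
Taking logarithms of the generating series, we find that $y=C^{(k+1)/2}h_{i,k+1}$ satisfies
$\Delta(y)\equiv y\otimes1+C^{k+1}\otimes y$. So $h_{i,k+1}\in\CP_{k+1}$, which completes the induction.

Part (a) follows, the second claim being contained in \eqref{eq:Dx}. By $\omega$, we get
$\dim\CP_r=\ell$ for all $r\ne0$, as well as (c) when $r,r'$ have the same sign. For opposite signs,
(c) follows from Lemma~\ref{lem:lim}\,(b),(c). Finally, (c) implies \eqref{eq:shift}.
\end{proof}

We have $\omega D^+_h\omega^{-1}=D^-_{\omega(h)}$. Taking $h=a_i$, we get
\begin{equation}\label{eq:mu}
 \omega(x^+_{i,k})=\mu_i^k\,x^-_{i,-k}\qquad\text{for some }\mu_i\in\BA^\times .
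\end{equation}
For $r>0$, define $h_{i,-r}=-\mu_i^{-r}\omega(h_{i,r})\in\CP_{-r}$, and define $\varphi_{i,k}$ by \eqref{eq:psi}.

\subsection{Verification of the relations}\label{ssec:rel}

\begin{Proposition}\label{prop:mixed}
Relation \eqref{D3} holds, and $\chi_j^+=\chi_j^-$. Denoting this functional by $\chi_j$, we have
\begin{equation}\label{eq:heis}
 [h,h_{j,-r}]=\chi_j(h)(C^r-C^{-r})/\hbar\qquad(h\in\CP_r,\ r\ne0).
\end{equation}
\end{Proposition}

\begin{proof}
The $\chi_j^+$ form a basis of $\CP_r^*$, and $\ker\chi_j^+=\ker\chi_j^-$. So the modes of any one node
can be shifted by a derivation that kills the generators of all other nodes. For $i\ne j$, this derives
\eqref{D3} from $[e_i,f_j]=0$.

Let $i=j$, and drop this index. Denote the left and right sides of \eqref{D3} by $\Psi_{k,l}$ and
$\Upsilon_{k,l}$. They agree at $(k,0)$ for $k\ge0$, by \eqref{eq:tpsi}. Applying $\omega$ shows that they
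agree at $(0,-k)$. With $\lambda=\chi^-(a)$, we have
\begin{equation}\label{eq:rec}
 [a,\Psi_{k,l}]=C^{-1/2}\Psi_{k+1,l}-\lambda C^{1/2}\Psi_{k,l+1},\qquad
 [b,\Psi_{k,l}]=C^{-1/2}\Psi_{k-1,l}-C^{1/2}\Psi_{k,l-1}.
\end{equation}
Write $[h_1,b]=\nu(C-C^{-1})$ and $[a,h_{-1}]=\nu'(C-C^{-1})$. Apply $\ad b$ to $\Psi_{1,0}=C^{1/2}Kh_1$
and $\ad a$ to $\Psi_{0,-1}=C^{-1/2}K^{-1}h_{-1}$. This gives
\[
 C^{-1}\Psi_{0,0}+\nu K(C-C^{-1})=\Psi_{1,-1}=\lambda C\Psi_{0,0}+\nu'K^{-1}(C-C^{-1}).
\]
Comparing coefficients in $U^0$ yields $\lambda=1$ and $\nu=\nu'=1/\hbar$. Hence
\[
 [b,\psi_n]=(C^{-1}-C)\psi_{n-1},\qquad[a,\varphi_n]=(C^{-1}-C)\varphi_{n+1},\qquad
 [a,\psi_n]=[b,\varphi_n]=0 ,
\]
and these formulas show that $\Upsilon$ also satisfies \eqref{eq:rec}. So if $\Psi=\Upsilon$ at $(k,l)$,
then equality at $(k\pm1,l)$ is equivalent to equality at $(k,l\pm1)$. Equality thus spreads from the
half-line $k=0$, $l\le0$ to the quadrant $k,l\le0$. It then holds on the whole line $l=0$, and therefore
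everywhere.

Substituting \eqref{D3} into \eqref{eq:chi} gives $\chi_j^+=\chi_j^-$. For $h\in\CP_r$ with $r>0$, apply
$\ad h$ to $\Psi_{0,-r}=\Upsilon_{0,-r}$:
\[
 C^{-r/2}K^{-1}[h,h_{-r}]=\chi(h)\bigl(C^{-r/2}\Psi_{r,-r}-C^{r/2}\Psi_{0,0}\bigr)
 =\chi(h)\,C^{-r/2}K^{-1}(C^r-C^{-r})/\hbar .
\]
This is \eqref{eq:heis}. For $r<0$, use $\Psi_{-r,0}$ instead.
\end{proof}

It remains to compute $\chi_j(h_{i,r})$ and to prove \eqref{D4} and \eqref{D6}. Write $x_{i,k}=x^+_{i,k}$ and
\[
 g_{ij}(y)=\sum_{n\ge0}g_{ij,n}y^n=q^{a_{ij}}\exp\Bigl(\hbar\sum_{r>0}\chi_j(h_{i,r})y^r\Bigr).
\]
By \eqref{eq:shift},
\begin{equation}\label{eq:exch}
 \tilde\psi_{i,k}\,x_{j,l}=\sum_{n=0}^kg_{ij,n}\,x_{j,l+n}\,\tilde\psi_{i,k-n}.
\end{equation}
Let $D_{i,r}=D_h^+$, where $h\in\CP_r$ satisfies $\chi_j(h)=\delta_{ij}$. This derivation sends
$x_{j,k}$ to $\delta_{ij}x_{j,k+r}$.

\begin{Lemma}\label{lem:g}
Let $\epsilon=(-1)^{|i||j|}$, and let $p,p'\in\BK[z,w]$ be homogeneous of the same degree. If $i=j$, assume
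that $p'(z,w)=-\epsilon p(w,z)$. Suppose that the constant term of
\[
 S=p(z,w)x_i(z)x_j(w)-\epsilon\,p'(z,w)x_j(w)x_i(z)
\]
vanishes. Then $S=0$ and $p(z,w)g_{ij}(w/z)=p'(z,w)$.
\end{Lemma}

\begin{proof}
If $i\ne j$, then $D_{i,r}$ and $D_{j,r}$ multiply $S$ by $z^r$ and $w^r$. If $i=j$, then $S$ is
symmetric and $D_{i,r}$ multiplies it by $z^r+w^r$; these power sums generate all symmetric Laurent
polynomials. In both cases $S=0$.

Apply $\partial_i$ to the constant term of $(zw)^nS$, $n\ge0$, and use \eqref{eq:exch}. We obtain a
nonzero multiple of $\sum_{k,l\ge0}t_{kl}\,x_{j,l}\tilde\psi_{i,k}$, where $t_{kl}$ is the coefficient of
$z^kw^l$ in $(zw)^n\bigl(p\,g_{ij}(w/z)-p'\bigr)$. The elements $x_{j,l}K_i$ and
$\hbar^{-1}x_{j,l}\tilde\psi_{i,k}$ ($k>0$) have linearly independent limits. So all $t_{kl}$ vanish.
Since $n$ is arbitrary, the lemma follows.
\end{proof}

Note that $x_{i,1}\in M_{\alpha_i}$, by Lemma~\ref{lem:M}. We apply Lemma~\ref{lem:g} in four cases, with
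$v=q^{a_{ij}}$.
\begin{itemize}
\item \emph{$a_{ij}=0$.} Here $[e_i,e_j]=0$, so the lemma applies with $p=p'=1$.

\item \emph{$i=j$ is even.} Here $\qb{x_{i,1},e_i}\in M_{2\alpha_i}=0$, so it applies with $p=z-vw$.

\item \emph{$i=j$ is black.} Drop the index $i$. Since $M_{3\alpha_i}=0$, relation \eqref{D6} holds:
\[
 x_1x_0^2+(v-v^2)x_0x_1x_0-v^3x_0^2x_1=0 .
\]
Applying $\partial_i$ gives a combination of $x_0^2\tilde\psi_1$, $x_0x_1K$ and $x_1x_0K$. These are
linearly independent, again by taking limits. The coefficient of the last one is
$1-v+vg_{ii,1}+(v-v^2)v^2$. Thus $g_{ii,1}=-(1-v)(v^2+v^{-1})$.

The elements $x_2x_0$, $x_1^2$, $x_0x_2$ lie in $\CX^+\cap U^>$. So the limit of their span lies in
$U(\fn^+[t])_{2\alpha_i+2\delta}$, which is two-dimensional. Hence they satisfy a linear relation. Up to
a scalar, the only relation between their limits has coefficients $1,-2,1$. So the lemma applies with
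some $p=z^2+p_1zw+p_2w^2$, and
\[
 g_{ii}(y)=\frac{p_2+p_1y+y^2}{1+p_1y+p_2y^2}.
\]
The first two coefficients give $p_2=v$ and $p_1=-(v^2+v^{-1})$. That is, $p=p_{ii}$.

\item \emph{$i\ne j$ and $a_{ij}\ne0$.} The space $M_{\alpha_i+\alpha_j}$ is a line. So
$\qb{x_{i,1},e_j}=-\epsilon\,d_{ij}\qb{x_{j,1},e_i}$, where $d_{ij}\in1+\hbar\BA$ and $d_{ij}d_{ji}=1$. The
lemma applies with $p=z-d_{ij}vw$ and $p'=vz-d_{ij}w$. In particular, $\chi_j(h_{i,1})=d_{ij}[a_{ij}]$.
\end{itemize}

We now remove the factors $d_{ij}$. This needs an argument, because the Dynkin diagram may contain a
triangle. Apply $\omega$ to \eqref{eq:heis} with $h=h_{i,1}$. This gives
$\chi_j(h_{i,1})=\mu_i\mu_j^{-1}\chi_i(h_{j,1})$, that is,
\[
 d_{ij}^2=\mu_i/\mu_j .
\]
So the product of the $d_{ij}$ along any closed path has square $1$. It also lies in $1+\hbar\BA$, and
therefore equals $1$. Hence $d_{ij}=\lambda_i/\lambda_j$ for some $\lambda_i\in1+\hbar\BA$. Replace
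$x^\pm_{i,k}$ by $\lambda_i^{-k}x^\pm_{i,k}$ and $h_{i,r}$ by $\lambda_i^{-r}h_{i,r}$, and rescale $\sigma$
and $\chi_i$ accordingly. This preserves the limits and Proposition~\ref{prop:mixed}. Afterwards all
$d_{ij}=1$, and all $\mu_i$ have a common value $\mu$.

Relation \eqref{D4} now holds for $x^+$, and \eqref{eq:pp} gives $\chi_j(h_{i,r})=c_{ij}(r)$ for $r>0$.
The same holds for $r<0$, since \eqref{eq:heis} implies $\chi_j(h_{i,r})=\chi_i(h_{j,-r})$. This proves
\eqref{D1} and \eqref{D2}. It also shows that $\bar h_{i,r}=\sh_it^r$ for all $r\ne0$. Relation
\eqref{D5} is automatic, and \eqref{D4}--\eqref{D6} for $x^-$ follow from \eqref{eq:mu}. We have
constructed the morphism $\pi\colon\UD\to U$.

\subsection{Homomorphism theorem: new Drinfeld case}\label{ssec:hom}

\begin{proof}[Proof of Theorem~\ref{thm:Dr}]
The assignment
\[
 x^+_{i,k}\mapsto\mu^kx^-_{i,-k},\quad x^-_{i,k}\mapsto(-1)^{|i|}\mu^kx^+_{i,-k},\quad
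 h_{i,r}\mapsto-\mu^rh_{i,-r},\quad K^\lambda\mapsto K^{-\lambda}
\]
preserves \eqref{D1}--\eqref{D6}. It defines an automorphism of $\UD$, which $\pi$ intertwines with $\omega$.

\emph{Step 1: surjectivity.} The image of $\pi$ contains $M_0$ and is stable under the maps
$x\mapsto[x,f_j]K_j^{-1}$, $j\in I$. Since $\fg_{-\theta}$ is reached from $\fh$ by the operators
$\ad\ssf_j$, Lemma~\ref{lem:M} shows that the image contains a nonzero element of $M_{-\theta}=\BK e_0$.
By $\omega$, it also contains $f_0$.

\emph{Step 2: reduction to a Lie superalgebra.} Let $Y^\pm\subset\UD$ be generated by the $x^\pm_{i,k}$,
and let $H$ be generated by $U^0$ and the $h_{i,r}$. By \eqref{D1}--\eqref{D3}, we have $\UD=Y^-HY^+$,
and ordered monomials in the $h_{i,r}$ span $H$ over $U^0$. Also $\pi(Y^\pm)\subseteq\CX^\pm$. Apply
\eqref{eq:dim} to finite-dimensional subspaces of $\CX^\pm$ and $U^0$, and use Lemma~\ref{lem:lim}\,(a)
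and the PBW theorem for $U(\hg)$. It follows that $\pi|_H$ is injective, and so is the multiplication map
\begin{equation}\label{eq:tri}
 \CX^-\otimes\pi(H)\otimes\CX^+\to U ,
\end{equation}
for any order of the factors. By $\omega$, it now suffices to show that $\pi|_{Y^+}$ is injective.

The matrices $(c_{ij}(r))$ are invertible. So the derivations
$D_{i,r}\colon x_{j,k}\mapsto\delta_{ij}x_{j,k+r}$ of $Y^+$ have the form $C^{|r|/2}\ad h$, and they
preserve $\ker\pi$. On a fixed weight space, $D_{i,r}$ is the $r$-th power sum of the shifts of the
individual letters with index $i$. By Newton's identities, the operator that raises all modes by one is
a polynomial in the $D_{i,r}$, and so is its inverse. It is therefore enough to treat the subalgebra $Y$
generated by the $x_{i,k}=x^+_{i,k}$ with $k\ge0$.

Let $Y_\BA$ be the $\BA$-subalgebra generated by the same elements. Its graded components are free of
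finite rank. Let $\fa\subset Y_\BA/\hbar Y_\BA$ be the Lie superalgebra generated by the $x_{i,k}$. We
have surjections $U(\fa)\to Y_\BA/\hbar Y_\BA\to U(\fn^+[t])$. Hence, if $\fa\to\fn^+[t]$ is injective up
to some height, then $\pi|_Y$ is injective up to that height. In loop degree zero, $\fa$ is $\fn^+$, by
\eqref{D5} and Proposition~\ref{prop:flat}.

We prove that $\fa_\gamma\to\fn^+_\gamma[t]$ is injective by induction on the height of the weight
$\gamma$. Height one is clear. For roots $\beta$ of smaller height, let $x_{\beta,k}\in\fa$ be the unique
lift of $\se_\beta t^k$, where $\se_\beta$ is a root vector.

\emph{Step 3: $\gamma=n\alpha_i$.} Drop the index $i$. Modulo $\hbar$, relation \eqref{D4} shows that
$[x_k,x_l]=y_{k+l}$ depends only on $k+l$, and vanishes unless $i$ is black. (For black $i$ and fixed
$k+l$, the bracket is affine in $k$ and symmetric in $k,l$.) This settles $n=2$, and all $n$ if $i$ is
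not black.

Let $i$ be black, and put $B_m(k)=[x_k,y_{m-k}]$ for $0\le k\le m$. The Jacobi identity gives
$B_m(k_1)+B_m(k_2)+B_m(k_3)=0$ whenever $k_1+k_2+k_3=m$. So $B_m(k)=(3k-m)b_m$ for some $b_m\in\fa$.
Relation \eqref{D6} gives $[x_0,y_1]=0$, that is, $b_1=0$. For $m\ge2$, apply $D_{i,m-1}$ to this relation
to get $0=B_m(m-1)+2B_m(0)=-3b_m$. Thus $\fa_{3\alpha_i}=0$, and hence $\fa_{n\alpha_i}=0$ for all $n\ge3$.

\emph{Step 4: reduction to loop degree one.} Now suppose that $\gamma$ is not a multiple of a simple
root. Then $\fa_\gamma$ is spanned by brackets $[x_{\alpha,k},x_{\beta,l}]$, where $\alpha$ is simple and
$\beta=\gamma-\alpha$ is a root not proportional to $\alpha$. For $h\in\fh$ and $r>0$, put
$D(h,r)=\sum_i\alpha_i(h)D_{i,r}$. By induction, $D(h,r)x_{\beta,l}=\beta(h)x_{\beta,l+r}$. Since $\alpha$
and $\beta$ are independent, the two modes can be raised separately. So $\fa_\gamma$ is generated by
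$\fn^+_\gamma$ under the operators $D(h,r)$. In particular, $\fa_\gamma=0$ if $\gamma$ is not a root.

If $\gamma$ is a root, choose such $\alpha,\beta$ with $\se_\gamma=[\se_\alpha,\se_\beta]\ne0$. The map
$\BC[z,w]\to\fa_\gamma$, $z^kw^l\mapsto[x_{\alpha,k},x_{\beta,l}]$, is surjective, and its kernel is an
ideal. We must show that this ideal contains $z-w$. Equivalently, the loop degree one part
$D(\fh,1)\se_\gamma$ of $\fa_\gamma$ must have dimension at most one.

\emph{Step 5: roots involving at least three nodes.} Write $\se_\gamma$ as a multiple of an iterated
bracket $(\ad\se_i)^n[\se_j,y]$, with $n\ge1$, $j\ne i$, and $y$ a root vector. Then
$D(h,1)\se_\gamma=0$ if $\gamma(h)=\alpha_i(h)=0$. By the Leibniz rule, $\se_\gamma$ is also a multiple of
$[\se_{\alpha'},\se_{\gamma-\alpha'}]$ for some root $\alpha'=\alpha_j+k\alpha_i$. So $D(h,1)\se_\gamma=0$
if $\gamma(h)=\alpha'(h)=0$. Since $\gamma,\alpha_i,\alpha'$ are linearly independent, these two subspaces
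of $\fh$ span the hyperplane $\ker\gamma$. This gives the required bound.

\emph{Step 6: roots involving two nodes $i,j$.} The connected subdiagrams of rank two are those of $A_2$,
$B_2$, $G_2$, $\mathfrak{sl}(2|1)$, $\osp(1|4)$ and $\osp(3|2)$. Up to interchanging $i$ and $j$, this
leaves five cases.
\begin{itemize}
\item $\gamma=\alpha_i+\alpha_j$. Use \eqref{D4} modulo $\hbar$.

\item $\gamma=2\beta$, with $\beta=\alpha_i+\alpha_j$ odd. Then $D(h,1)$ kills $[\se_\beta,\se_\beta]$
whenever $\gamma(h)=0$.

\item $\gamma=\alpha_j+n\alpha_i$, with $i$ even. Since $[x_{i,1},\se_i]=0$ and
$[x_{i,1},\se_j]=[\se_i,x_{j,1}]$, the operators $D_{i,1}$ and $nD_{j,1}$ agree on $(\ad\se_i)^n\se_j$.

\item $\gamma=2\alpha_j+3\alpha_i$ in $G_2$. Put $u_n=(\ad\se_i)^nx_{j,0}$ and
$u'_n=(\ad\se_i)^nx_{j,1}$. By induction, $[u'_n,u_{2-n}]=0$ for $n=0,1,2$. Applying $\ad\se_i$ gives
$[u_0',u_3]=-[u_1',u_2]=[u_2',u_1]=[u_0,u_3']$, which is the relation $z-w$ for $\alpha=\alpha_j$.

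\item $\gamma=\alpha_j+2\alpha_i$, with $i$ black and $a_{ij}=-a_{ii}$. This case is treated below.
\end{itemize}

In the last case we work in $\UD$ itself. Put $v=q^{a_{ii}}$, $f=x^-_{i,0}$ and $E(x)=\qb{x,x_{i,0}}$.
By Lemma~\ref{lem:M}, $\pi$ maps $\qb{E(x_{i,1}),x_{j,0}}$ and $E^2(x_{j,1})$ into the line $M_\gamma$,
and the second image has a nonzero limit. So, for some $\kappa\in\BA$,
\[
 \zeta=\qb{E(x_{i,1}),x_{j,0}}-\kappa E^2(x_{j,1})\in Y_\BA\cap\ker\pi .
\]
The element $[\zeta,f]$ lies in $Y_{\gamma-\alpha_i}H\cap\ker\pi$. It vanishes by the induction hypothesis
and the injectivity of \eqref{eq:tri}.

The operator $E$ is a twisted derivation: $E(xy)=xE(y)+(-1)^{|y|}q^{(\deg y,\alpha_i)}E(x)y$. We have
$E^2(x_{i,1})=0$ by \eqref{D6} and $E^3(x_{j,0})=0$ by \eqref{D5}. Applying $D_{j,1}$ gives
$E^3(x_{j,1})=0$. Hence $E^n(\zeta)=0$ for large $n$. On the other hand, if $[x,f]=x'K_i$, then direct
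expansion gives
\[
 [E(x),f]=\bigl(\hbar^{-1}(1-q^{2(\deg x,\alpha_i)})x-vE(x')\bigr)K_i .
\]
Since $(\gamma,\alpha_i)=a_{ii}$, we obtain $[E^n(\zeta),f]=t_nE^{n-1}(\zeta)K_i$, where $t_0=0$ and
$t_n=\hbar^{-1}(1-v^{2n})-vt_{n-1}$. Modulo $\hbar$, we have $t_n\equiv-\lceil n/2\rceil a_{ii}\ne0$ for
$n\ge1$. Descending induction on $n$ gives $\zeta=0$.

Modulo $\hbar$, this says that $[[x_{i,1},\se_i],\se_j]$ is a multiple of $[[\se_i,\se_i],x_{j,1}]$. These
two elements span $D(\fh,1)\se_\gamma$. This completes the induction and the proof.
\end{proof}

\subsection{Other current presentations}\label{ssec:other}

Current presentations are usually written with Serre relations for all modes, symmetrized over the
variables of each node. These follow from \eqref{D5} and \eqref{D6} by applying polynomials in the
$D_{i,r}$. The next result shows that the isomorphism theorem depends neither on such additional
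relations nor on how the map to $U$ is constructed.

\begin{Corollary}\label{cor}
Let $U'$ be a $\hQ$-graded quotient of $\UD$, and let $\pi'\colon U'\to U$ be a graded superalgebra
morphism with $\pi'(K^\lambda)=K^\lambda$ for all $\lambda$. Then $U'=\UD$ and $\pi'$ is injective.
\end{Corollary}

\begin{proof}
By Theorem~\ref{thm:Dr}, it suffices to show that a graded endomorphism $\Phi$ of $U$ fixing $U^0$ is
injective. In this proof, indices range over $\widehat I$. Let $\HC\colon U\to U^0$ be the projection
along $\sum f_iU+\sum Ue_i$. By (U1) and the grading, $\Phi(e_i)\in\sum Ue_j$ and $\Phi(f_i)\in\sum f_jU$.
So $\HC\circ\,\Phi=\HC$, and $\HC$ vanishes on the graded ideal $\ker\Phi$.

The form $(e,f)\mapsto\HC(ef)$ on $U^>_\beta\times U^<_{-\beta}$ takes values in the span of the elements
$K^{\beta-2\nu}$, $\nu\in\hQ^+$. By (U3) and (U4), its coefficient of $K^\beta$ is a non-degenerate
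pairing. So its Gram determinant is a nonzero element of the domain $U^0$.

Suppose that $y\in\ker\Phi$ is homogeneous and nonzero. Choose a minimal $\nu\in\hQ^+$ for which the
component $\sum F_ak_{ab}E_b$ of $y$ in $U^<\otimes U^0\otimes U^>_\nu$ is nonzero. Here $\{F_a\}$ and
$\{E_b\}$ are bases of $U^<_{\deg y-\nu}$ and $U^>_\nu$. For $e\in U^>_{\nu-\deg y}$ and $f\in U^<_{-\nu}$,
\[
 0=\HC(eyf)=\sum_{a,b}\HC(eF_a)\,k_{ab}\,\HC(E_bf).
\]
Hence all $k_{ab}=0$, a contradiction.
\end{proof}

\begin{Remark}
The conjecture of \cite{bfk} asserts the injectivity of a map of this kind, which is built from a braid
groupoid action. Corollary~\ref{cor} proves the assertion for any current presentation that contains
\eqref{D1}--\eqref{D6}, after adjoining $C^{1/2}$ and rescaling the generators if necessary. We have used
our own normalization in Definition~\ref{def:Dr}, and we do not compare it relation by relation with
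those of \cite{bfk,hsty}.
\end{Remark}

\appendix
\section{Flatness of the classical limit}\label{app}

This appendix proves Proposition~\ref{prop:flat}. Reflections are used for a similar purpose in \cite{y}
and, for Lie superalgebras, in \cite{ghs}.

\subsection{Reflections}

For a basis $\Pi$ of $\hQ$, let $B_\Pi$ be the Nichols algebra of diagonal type with one generator in each
degree $\alpha\in\Pi$ and braiding $q_{\alpha\beta}=(-1)^{|\alpha||\beta|}q^{(\alpha,\beta)}$. By
definition, $U^>=B_{\Pi_0}$ for $\Pi_0=\{\alpha_i\}_{i\in\widehat I}$. Write $\mathrm{ch}$ for the
$\hQ$-graded dimension, and $B_\alpha$ for the subalgebra generated by the generator of degree $\alpha$.
We use the following form of \cite[Proposition~1]{h}.

\begin{Theorem}[Heckenberger]\label{thm:H}
Let $\alpha\in\Pi$. Suppose that for each $\beta\in\Pi\setminus\{\alpha\}$ the number
\[
 m_\beta=\min\{m\ge0\mid(1+q_{\alpha\alpha}+\dots+q_{\alpha\alpha}^m)
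 (1-q_{\alpha\alpha}^mq_{\alpha\beta}q_{\beta\alpha})=0\}
\]
exists, and put $\Pi'=\{-\alpha\}\cup\{\beta+m_\beta\alpha\}_{\beta\ne\alpha}$. Then
$\mathrm{ch}\,B_\Pi/\mathrm{ch}\,B_\alpha=\mathrm{ch}\,B_{\Pi'}/\mathrm{ch}\,B_{-\alpha}$.
\end{Theorem}

Suppose that $\Pi$ is a system of simple roots of $\hg$, with positive subalgebra $\hn_\Pi$. If
$(\alpha,\alpha)\ne0$, then $m_\beta=-2(\alpha,\beta)/(\alpha,\alpha)$. If $\alpha$ is isotropic, then
$m_\beta$ is $0$ for $(\alpha,\beta)=0$ and $1$ otherwise. So $\Pi'$ is the usual even or odd reflection
of $\Pi$. It is again a system of simple roots, and the only roots that change sign are the multiples of
$\alpha$, see \cite{s}.

The series $\mathrm{ch}\,B_\alpha$ equals $1+e^\alpha$ for isotropic $\alpha$, and $(1-e^\alpha)^{-1}$
otherwise. This is also the contribution of the multiples of $\alpha$ to $\mathrm{ch}\,U(\hn_\Pi)$. By
Theorem~\ref{thm:H}, the series
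\[
 F=\mathrm{ch}\,B_\Pi/\mathrm{ch}\,U(\hn_\Pi)
\]
is therefore the same for all $\Pi$ obtained from $\Pi_0$ by reflections. It is supported in
$\BZ_{\ge0}\Pi$ for each such $\Pi$.

Let $\eta\colon\hQ\to\mathbb R$ be linear with $\eta(\delta)>0$. Only finitely many positive roots have
$\eta<0$, and reflecting in a simple root with $\eta<0$ lowers their number. So we can reach a system
$\Pi$ on which $\eta\ge0$. Thus $\eta\ge0$ on the support of $F$, for every such $\eta$. This forces $F$
to be supported in $\BZ\delta$.

\subsection{Proof of Proposition~\ref{prop:flat}}

The Hopf superalgebra $U_\BA/\hbar U_\BA$ is generated by primitive elements. It is therefore the
enveloping superalgebra of the Lie superalgebra $\fL=\fL^<\oplus(\fh\oplus\BC c)\oplus\fL^>$ that they
generate, and $\mathrm{ch}\,U(\fL^>)=\mathrm{ch}\,U^>$. The Chevalley relations hold in $\fL$. Since
every nonzero graded ideal of $\hg$ meets $\fh\oplus\BC c$, we get a surjection $\fL\to\hg$. Its kernel
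$\mathfrak r=\mathfrak r^<\oplus\mathfrak r^>$ satisfies $\mathrm{ch}\,U(\mathfrak r^>)=F$. By the previous
subsection and $\omega$, the ideal $\mathfrak r$ lives in the degrees $k\delta$, $k\ne0$. So it commutes
with all generators and is central.

The elements $\se_it^a$ and $\ssf_it^a$ ($i\in I$, $a\in\BZ$) have unique homogeneous lifts to $\fL$,
which we denote by the same symbols. They generate $\fL$, because the subalgebra they generate maps onto
$\hg$ and hence contains $\fL_{\pm\alpha_0}$. Fix $k\ne0$. Then $\fL_{k\delta}$ is spanned by the elements
$\Psi_i(a)=[\se_it^a,\ssf_it^{k-a}]$.

Brackets of lifts do not depend on the lifts chosen. For $h\in\fh$ and all $a,r\in\BZ$, the Jacobi
identity gives
\[
 [ht^r,\sh_it^{k-r}]=\bigl[ht^r,[\se_it^a,\ssf_it^{k-r-a}]\bigr]
 =\alpha_i(h)\bigl(\Psi_i(a+r)-\Psi_i(a)\bigr).
\]
The case $r=1$ shows that $\Psi_i(a)$ is affine in $a$. For $r=k$ the left side vanishes, so $\Psi_i(a)$
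is constant. Hence $\dim\fL_{k\delta}\le\ell=\dim\hg_{k\delta}$, and $\mathfrak r=0$.\qed

\end{document}
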